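\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}

\title{Factoring the Sobolev embedding operator with the Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazaniecki, Pawlewicz and Wojciechowski gave four conditions on a Young
function $\Phi$ under which the Sobolev embedding
$W^{1,1}(\T^2)\hookrightarrow L_2(\T^2)$ factorizes through
$\ell_\Phi\hookrightarrow\ell_2$. We give a short elementary proof of their
theorem, and show that it suffices to assume $\ell_\Phi\hookrightarrow\ell_2$
and $\sum_n\Phi(1/n)<\infty$. The proof rests on a weighted Poincar\'e
inequality and a count of dyadic squares. Together these give a one-page proof
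of the weak $\ell_1$ estimate for Haar coefficients due to Cohen, DeVore,
Petrushev and Xu.
\end{abstract}

\section{Introduction}

The subject of this note is the Sobolev embedding
\[
S:W^{1,1}(\T^2)\hookrightarrow L_2(\T^2).
\]
Wojciechowski \cite{Woj} proved that $S$ is $(v,1)$-summing for all $v>1$, by
passing through the inclusions $\ell_v\hookrightarrow\ell_2$. Kazaniecki,
Pawlewicz and Wojciechowski carried this factorization over to Orlicz sequence
spaces. Their result \cite[Theorem 2]{KPW} is as follows.

\begin{theorem}\label{main}
Let $\Phi$ be a Young function and $\varphi=\Phi^{-1}$. Suppose that, for some
constant $C$,
\begin{enumerate}[(i)]
\item $\displaystyle
\frac{s}{\varphi(s^2)}\int_1^s\frac{\varphi(t^2)}{t^2}\,dt
+\int_s^\infty\frac{s\,\varphi(t^2)}{t^2\varphi(ts)}\,dt<C$ for all $s\ge1$,
\item $\Phi(\sqrt{x})$ is a concave function of $x\ge0$,
\item $\Phi(a)\Phi(b)\le\Phi(Cab)$ whenever $0<a<1\le ab<b$,
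\item $C\varphi(x)\varphi(1/x)\ge1$ for all $x>0$.
\end{enumerate}
Then $S$ factorizes through the inclusion $J:\ell_\Phi\hookrightarrow\ell_2$.
That is, $S=BJA$ for some bounded operators $A:W^{1,1}(\T^2)\to\ell_\Phi$ and
$B:\ell_2\to L_2(\T^2)$.
\end{theorem}

The proof in \cite{KPW} uses the molecular decomposition of \cite{PeWoj}, an
embedding into a Besov--Orlicz space, a comparison of two norms on that space,
and an Orlicz version of the Marcinkiewicz sampling theorem. We use none of
these. We obtain Theorem~\ref{main} as a special case of the following
statement.

\begin{theorem}\label{general}
Let $\Phi$ be a Young function such that $\ell_\Phi\hookrightarrow\ell_2$ and
\begin{equation}\label{series}
\sum_{n=1}^\infty\Phi(1/n)<\infty.
\end{equation}
Then $S$ factorizes through $\ell_\Phi\hookrightarrow\ell_2$.
\end{theorem}

An operator $T:X\to Y$ is called \emph{$(\Phi,1)$-summing} if
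$\|(\|Tx_i\|)_i\|_{\ell_\Phi}\le K\sup_{\|x^*\|\le1}\sum_i|x^*(x_i)|$ for some
$K$ and all finite sequences $(x_i)$ in $X$. Maligranda and Masty\l{}o
\cite[Theorem 2.3(i)]{MaMa} showed that $\ell_\Phi\hookrightarrow\ell_2$ is
$(\Phi,1)$-summing whenever (ii) holds. The property is preserved by
composition with bounded operators, so we obtain an extension of
\cite[Corollary 1]{KPW}.

\begin{corollary}\label{summing}
If a Young function $\Phi$ satisfies (ii) and \eqref{series}, then $S$ is
$(\Phi,1)$-summing.
\end{corollary}

Our factorization is the expansion in the Haar basis $(h_n)_{n\ge1}$ of
$L_2(\T^2)$:
\begin{equation}\label{diagram}
W^{1,1}(\T^2)\xrightarrow{\ A\ }\ell_\Phi\xrightarrow{\ J\ }\ell_2
\xrightarrow{\ B\ }L_2(\T^2),\qquad
Af=(\langle f,h_n\rangle)_n,\quad B(c_n)=\sum_n c_nh_n .
\end{equation}
The operator $B$ is an isometry, so only $A$ needs attention. Its boundedness
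comes from the next estimate. Apart from the value of the constant, it is due
to Cohen, DeVore, Petrushev and Xu \cite{CDPX}.

\begin{theorem}\label{weak}
For every $f\in W^{1,1}(\T^2)$ and $\lambda>0$,
\[
\#\{n:|\langle f,h_n\rangle|>\lambda\}\le\frac{648}{\lambda}\,\|f\|_{W^{1,1}}.
\]
\end{theorem}

Quoting Theorem~\ref{weak} would only move the difficulty elsewhere, and our
main contribution is a short proof of it. The argument of \cite{CDPX} splits a
tree of dyadic squares into leaves, branching vertices and chains, and treats
the chains with Sobolev--Poincar\'e inequalities on differences of nested
squares. The more general theorem of \cite{CDDD}, and its weighted form in
\cite{LYYZZ}, use a partition into good and bad cubes, the coarea formula and
the isoperimetric inequality. We need no coarea formula and no Sobolev or
isoperimetric inequality, and a one-step recursion replaces the analysis of
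chains.

The proof has two ingredients, linked by a single quantity. For a finite
measure $\mu$ and a dyadic square $Q$ of side $l(Q)$, put
\begin{equation}\label{moment}
m_\mu(Q)=\min_{a\in\overline Q}\ \frac1{l(Q)}\int_Q|z-a|_\infty\,d\mu(z).
\end{equation}
The first ingredient bounds the oscillation of a function by this quantity.

\begin{lemma}\label{poincare}
Let $f\in C^1(\T^2)$ and $d\mu=(|\partial_1f|+|\partial_2f|)\,dz$. For every
dyadic square $Q$ there is a scalar $c$ such that
\[
\frac1{l(Q)}\int_Q|f-c|\,dz\le6\,m_\mu(Q).
\]
\end{lemma}

The second concerns measures only.

\begin{lemma}\label{count}
Let $\mu$ be a positive measure with bounded density on $Q_0=[0,1)^2$, and let
$\lambda>0$. Then at most $36\mu(Q_0)/\lambda$ dyadic squares $Q\subset Q_0$
satisfy $m_\mu(Q)>\lambda$.
\end{lemma}

Several ideas in the proofs are borrowed. Integration along lines parallel to
the axes, used in Lemma~\ref{poincare}, goes back to Gagliardo \cite{Gag}.
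Counting branching vertices by leaves is a step of \cite{CDPX}. The quantity
\eqref{moment}, and its estimation by passing to the child of largest measure,
appear in Stolyarov's work on Maz'ya's $\Phi$-inequalities
\cite[Section 4]{Sto}. His estimates give
$\sum_Q\mu(Q)^{p-1}m_\mu(Q)\le C_p\,\mu(Q_0)^p$ for $p>1$, and
Lemma~\ref{count} is a weak type counterpart at $p=1$.

Section 2 fixes the notation. Lemma~\ref{poincare} is proved in Section 3,
Lemma~\ref{count} and Theorem~\ref{weak} in Section 4, and
Theorems~\ref{general} and~\ref{main} in Section 5.

Section 6 is not needed for these proofs. It exhibits functions covered by
Theorem~\ref{general} for which $\ell_\Phi$ lies in every $\ell_p$, $p>1$.
Such a factorization was the aim of \cite{KPW}. We also show there that
conditions (i) and (iv) exclude these functions, so the weaker hypothesis
\eqref{series} is needed to reach them.

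\section{Definitions and notation}

As in \cite{KPW}, a \emph{Young function} is a convex, strictly increasing
$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, such that $\Phi(t)/t$ tends
to $0$ at zero and to $\infty$ at infinity. Its inverse $\varphi$ is concave,
so $\varphi(t)/t$ is nonincreasing. The norm of $\ell_\Phi$ is
\[
\|c\|_{\ell_\Phi}=\inf\Big\{\rho>0:\sum_n\Phi(|c_n|/\rho)\le1\Big\}.
\]

We identify $\T^2$ with $Q_0=[0,1)^2$, and for $z=(x,y)$ we write
$|z|_\infty=\max\{|x|,|y|\}$. We use the norm
\[
\|f\|_{W^{1,1}}=\|f\|_{L_1}+\|\partial_1f\|_{L_1}+\|\partial_2f\|_{L_1},
\]
which is equivalent to the one in \cite{KPW}. Functions may be real or complex.

The \emph{dyadic squares} are $Q_0$ and the half-open squares obtained from it
by repeated division into four equal \emph{children}. Any two points of
$\overline Q$ are at $|\cdot|_\infty$-distance at most $l(Q)$. In particular
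$m_\mu(Q)\le\mu(Q)$.

The \emph{Haar system} $(h_n)_{n\ge1}$ consists of the constant $1$ and, for
each dyadic square $Q$, three functions supported on $Q$. They equal
$\pm1/l(Q)$ on the children of $Q$, with the sign patterns
\[
\begin{pmatrix}+&-\\+&-\end{pmatrix},\qquad
\begin{pmatrix}+&+\\-&-\end{pmatrix},\qquad
\begin{pmatrix}+&-\\-&+\end{pmatrix}.
\]
We write $\langle f,h_n\rangle=\int fh_n$. Besides calculus, the proofs of
Theorems \ref{main}--\ref{weak} use two standard facts: $(h_n)$ is an
orthonormal basis of $L_2(\T^2)$, and $C^1(\T^2)$ is dense in $W^{1,1}(\T^2)$.

\section{A weighted Poincar\'e inequality}

\begin{proof}[Proof of Lemma \ref{poincare}]
Translate so that the minimum in \eqref{moment} is attained at $a=0$. Write
$\overline Q=I_1\times I_2$ and $l=l(Q)$, and put
\[
V(x)=\int_{I_2}|\partial_2f(x,t)|\,dt,\qquad
H(y)=\int_{I_1}|\partial_1f(t,y)|\,dt,
\]
\[
M=\int_{I_1}|x|V(x)\,dx+\int_{I_2}|y|H(y)\,dy
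\le\int_Q|z|_\infty\,d\mu=l\,m_\mu(Q).
\]
Let $V$ and $H$ attain their minima at $x_0\in I_1$ and $y_0\in I_2$. The
integral of $|t|$ over an interval of length $l$ is at least $l^2/4$, so
$V(x_0)+H(y_0)\le4M/l^2$.

Take $c=f(x_0,y_0)$. We can go from $(x,y)\in Q$ to $(x_0,y_0)$ along a
vertical and a horizontal segment, in either order. Hence
\[
|f(x,y)-c|\le\min\{V(x)+H(y_0),\,H(y)+V(x_0)\}
\le\min\{V(x),H(y)\}+\frac{4M}{l^2}.
\]
Bound the last minimum by $V(x)$ where $|y|\le|x|$, and by $H(y)$ where
$|x|<|y|$. Integration over $Q$ gives
\[
\int_Q|f-c|\,dz\le\int_{I_1}2|x|V(x)\,dx+\int_{I_2}2|y|H(y)\,dy+4M=6M.\qedhere
\]
\end{proof}

\section{Counting dyadic squares}

\begin{proof}[Proof of Lemma \ref{count}]
Let $N(\lambda)$ be the number of dyadic squares with $m_\mu(Q)>\lambda$. Call
a dyadic square \emph{branching} if at least two of its children have measure
greater than $\lambda/12$.

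The squares of measure greater than $\lambda/12$ form a finite, possibly empty,
tree. Its leaves are pairwise disjoint, so there are at most
$12\mu(Q_0)/\lambda$ of them. In a finite rooted tree, the vertices with two or
more children are fewer than the leaves. Thus at most $12\mu(Q_0)/\lambda$
squares are branching.

For each $Q$ fix a child $Q'$ of largest measure. Testing \eqref{moment} with
the point that is optimal for $Q'$, we get
\[
m_\mu(Q)\le\tfrac12\,m_\mu(Q')+\mu(Q\setminus Q').
\]
If $Q$ is not branching, then $\mu(Q\setminus Q')\le3\cdot\lambda/12=\lambda/4$.
In that case $m_\mu(Q)>\lambda$ forces $m_\mu(Q')>3\lambda/2$. The map
$Q\mapsto Q'$ is injective, so for every $\lambda>0$
\[
N(\lambda)\le\frac{12\mu(Q_0)}{\lambda}+N(3\lambda/2).
\]
Since $N(\lambda)=0$ for $\lambda\ge\mu(Q_0)$, iteration yields
\[
N(\lambda)\le\frac{12\mu(Q_0)}{\lambda}\sum_{k=0}^\infty\Big(\frac23\Big)^k
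=\frac{36\mu(Q_0)}{\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Suppose first that $f\in C^1(\T^2)$, and let $\mu$ be as in
Lemma~\ref{poincare}. Each of the three Haar functions $h$ attached to $Q$ has
mean zero and modulus $1/l(Q)$ on $Q$. Therefore
\[
|\langle f,h\rangle|=\Big|\int_Q(f-c)h\,dz\Big|\le6\,m_\mu(Q).
\]
By Lemma~\ref{count}, applied with $\lambda/6$, at most
$3\cdot6\cdot36\,\mu(Q_0)/\lambda=648\mu(Q_0)/\lambda$ of these coefficients
exceed $\lambda$ in modulus. The constant Haar function is counted only if
$\|f\|_{L_1}>\lambda$, so it adds at most $\|f\|_{L_1}/\lambda$. This proves
the estimate for $f\in C^1(\T^2)$.

For general $f$, take $f_k\in C^1(\T^2)$ converging to $f$ in $W^{1,1}$. Any
finitely many inequalities $|\langle f,h_n\rangle|>\lambda$ hold also for $f_k$
once $k$ is large. Hence the estimate passes to the limit.
\end{proof}

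\section{Factoring through $\ell_\Phi\hookrightarrow\ell_2$}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\|f\|_{W^{1,1}}\le1$. By Theorem~\ref{weak}, the $n$-th largest of the
numbers $|\langle f,h_k\rangle|$ is at most $648/n$. Put
$D=\max\{1,\sum_n\Phi(1/n)\}$. By convexity,
\[
\sum_k\Phi\Big(\frac{|\langle f,h_k\rangle|}{648D}\Big)
\le\frac1D\sum_n\Phi(1/n)\le1.
\]
So the operator $A$ in \eqref{diagram} has norm at most $648D$. Since $(h_n)$
is an orthonormal basis, $BJAf=f$ for $f\in C^1(\T^2)$. By density, $BJA=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the two hypotheses of Theorem~\ref{general}. Condition (ii) gives
$t^2\le\varphi(1)^2\Phi(t)$ for $0\le t\le\varphi(1)$. Hence
$\|c\|_{\ell_2}\le\varphi(1)\|c\|_{\ell_\Phi}$.

Next, $\Phi(1/n)>y$ means $n<1/\varphi(y)$, so
\begin{equation}\label{layer}
\sum_n\Phi(1/n)=\int_0^{\Phi(1)}\#\{n:\Phi(1/n)>y\}\,dy
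\le\int_0^{\Phi(1)}\frac{dy}{\varphi(y)}.
\end{equation}
It remains to see that $1/\varphi$ is integrable near zero. We use, in this
order, condition (iv), the substitution $y=t^{-2}$, the inequality
$\varphi(t)\le\varphi(1)t$ for $t\ge1$, and condition (i) with $s=1$:
\[
\int_0^1\frac{dy}{\varphi(y)}\le C\int_0^1\varphi(1/y)\,dy
=2C\int_1^\infty\frac{\varphi(t^2)}{t^3}\,dt
\le2C\varphi(1)\int_1^\infty\frac{\varphi(t^2)}{t^2\varphi(t)}\,dt<\infty.
\qedhere
\]
\end{proof}

Condition (iii) was not used, and (i) was needed only for $s=1$.

\section{Examples of Orlicz functions}

Fix $\gamma>1$ and put $t_0=e^{-\gamma-1}$. Define
\[
\Phi_\gamma(t)=\frac{t}{|\ln t|^\gamma}\qquad(0<t\le t_0),
\]
and continue $\Phi_\gamma$ by setting $\Phi_\gamma'(t)=\Phi_\gamma'(t_0)t/t_0$
for $t>t_0$. On $(0,t_0]$ we have
$\Phi_\gamma'(t)=L^{-\gamma}+\gamma L^{-\gamma-1}$, where
$L=|\ln t|\ge\gamma+1$. It follows that $\Phi_\gamma'(t)$ is increasing and
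$\Phi_\gamma'(t)/t$ is nonincreasing on $(0,\infty)$. So $\Phi_\gamma$ is a
Young function satisfying (ii), and it satisfies \eqref{series} because
$\gamma>1$.

Thus $S$ factorizes through $\ell_{\Phi_\gamma}\hookrightarrow\ell_2$. The
Matuszewska--Orlicz indices of $\Phi_\gamma$ at zero equal $1$, and
$\ell_{\Phi_\gamma}\subset\ell_p$ for all $p>1$. By Corollary~\ref{summing},
$S$ is $(\Phi_\gamma,1)$-summing. This last fact is the case $d=2$, $k=p=1$ of
\cite[Theorem 6]{KPW}, obtained there by extrapolation and without a
factorization. We do not consider the other cases of that theorem.

The example in \cite[Section 7]{KPW} is given near zero by
\begin{equation}\label{example}
\varphi(t)=t\exp\Big(\alpha\,\frac{\ln(1/\sqrt t)}{\ln\ln(1/\sqrt t)}\Big),
\qquad\alpha>0.
\end{equation}
For small $t$ we have $t\ln^2t\le\varphi(t)\le\sqrt t$. The upper bound gives
$\ell_\Phi\hookrightarrow\ell_2$, and the lower bound with \eqref{layer} gives
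\eqref{series}. So Theorem~\ref{general} applies to every Young function whose
inverse has the form \eqref{example} near zero.

\begin{remark}
Theorem~\ref{main} itself covers neither example, because (i) and (iv) imply
$\Phi(t)=O(t^p)$ at zero for some $p>1$. Indeed, we may assume $C\ge1$. Let
$u(t)=\varphi(t)/t$, which is nonincreasing. The second integral in (i) gives
\[
C>\int_s^{e^{2C}s}\frac{u(t^2)}{u(ts)}\,\frac{dt}{t}
\ge2C\,\frac{u(e^{4C}s^2)}{u(s^2)}\qquad(s\ge1).
\]
Thus $u(e^{4C}x)\le u(x)/2$ for $x\ge1$. It follows that
$\varphi(x)\le2\varphi(1)x^{1-\delta}$ for $x\ge1$, where
$\delta=(\ln2)/(4C)$. By (iv), $\varphi(y)\ge y^{1-\delta}/(2C\varphi(1))$ for
$y\le1$. This is the claim with $p=1/(1-\delta)$.

The function of \cite[Section 7]{KPW} satisfies (iv) and \eqref{example}.
Contrary to what is stated there, it therefore fails (i): the second integral
is not bounded uniformly in $s$. The factorization asserted for that function
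is nevertheless true, by Theorem~\ref{general}.
\end{remark}

\begin{remark}
Condition \eqref{series} is necessary for the particular operator $A$ in
\eqref{diagram} to take values in $\ell_\Phi$. For each $j\ge1$, the function
$f(x,y)=\operatorname{dist}(x,\mathbb Z)$ has $4^j$ Haar coefficients of
modulus $4^{-j-1}$. Its $n$-th largest coefficient is therefore at least
$1/(16n)$. If $Af\in\ell_\Phi$, then $\sum_n\Phi(1/(kn))<\infty$ for some
integer $k\ge1$, and \eqref{series} follows by monotonicity. We make no such
claim for other factorizations of $S$.
\end{remark}

\end{document}
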